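# Conservativeness of linearized Finsler heat semigroups by Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia proved that the linearized heat semigroup of a complete, uniformly convex and uniformly smooth Finsler measure space is conservative if the volume is finite or a weighted Ricci curvature is bounded below. We give a short proof. With one time-independent Gaussian weight, the weighted energy $E$ of $1-P_{s,t}f$ satisfies $E'\le CE\log(1/E)$, by Jensen's inequality. This proves the theorem for all times at once, with an explicit estimate.

## 1. Introduction

### The theorem

Let $(M,F)$ be a connected complete Finsler $n$-manifold without boundary, not necessarily reversible, with a positive smooth measure $m$. Assume that there are constants $\kappa^*,\kappa>0$ such that the fundamental tensor satisfies

$$
\kappa^*F(X)^2\le g_Y(X,X)\le \kappa F(X)^2\qquad (X,Y\in T_xM,\ Y\neq0). \tag{1}
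$$

Let $(V_t)_{t\ge0}$ be a measurable family of nowhere vanishing vector fields. Let $P_{s,t}f$ be the value at time $t$ of the weak solution of

$$
\partial_th=\Delta^{V_t}h:=\operatorname{div}_m\big(g^{ij}(V_t)\,\partial_jh\,\partial_i\big),\qquad h_s=f .
$$

If $u$ solves the nonlinear heat equation and $V_t=\nabla u_t$ wherever $du_t\ne0$, this is the *linearized heat semigroup* $P^{\nabla u}_{s,t}$ of Ohta and Sturm [OS, O1]. The main theorem of [X], from which that paper derives its applications, is the following.

**Theorem 1** ([X, Theorem 1.1]). *Suppose that $m(M)<\infty$, or that $\mathrm{Ric}_N\ge K$ for some $N\in[n,\infty]$ and $K\in\mathbb R$. Then, for $0\le s\le t$, the following hold almost everywhere.*

*(a) $P_{s,t}1=1$. That is, $P_{s,t}f_i\uparrow1$ whenever $0\le f_i\in L^2$ and $f_i\uparrow 1$.*

*(b) If $f\in L^2$ and $k_1\le f\le k_2$ with $k_1,k_2\in\mathbb R$, then $k_1\le P_{s,t}f\le k_2$.*

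*(c) If $f\in L^2$, then $(P_{s,t}f)^2\le P_{s,t}(f^2)$.*

In [X], $M$ is noncompact, the data lie in $H_0^1$, and $V_t$ comes from a heat flow. We need none of these restrictions.

### Earlier proofs

Xia first estimates the volumes of balls, with cases according to $N$ and the sign of $K$. She then proves Grigor'yan's volume test [Gr] for $P_{s,t}$. That step uses a time-dependent weight, spatial cut-offs, and an iteration over growing balls with adapted time steps. Part (b), under the same hypotheses, appears earlier in Ohta [O1, Proposition 3.1(iii)].

In related settings there are several other routes from volume growth to conservativeness.

* The weighted energy method goes back to Gaffney [Ga] and Aronson [A]. For volume growth $e^{cr^2}$, a short version uses the moving weight $e^{-ar^2/(T-t)}$. This weight is integrable only for small $T-t$, so the argument covers a short time interval and must be restarted. Davies's proof [D] also treats short times first.
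* Takeda [T] uses a martingale decomposition of a symmetric diffusion. Sturm [S1] extends Grigor'yan's test to local Dirichlet spaces.
* Ambrosio, Gigli and Savaré [AGS, Theorem 4.20] prove mass preservation for the gradient flow of the Cheeger energy under a Gaussian integrability condition. They use moment and entropy estimates and an approximation by finite measures.
* The recent proofs of Gu–Hao–Huang–Sun [GHHS] and Ding–Huang–Liu–Zhou [DHLZ] use resolvents and capacities. They concern time-independent forms, so they do not apply as stated to $\Delta^{V_t}$.

### What is new

The new step is Proposition 4, whose core is the single line (7). It replaces all of the arguments above in the proof of Theorem 1. The weight is fixed, and the estimate needs no cut-off, subdivision of time, iteration, heat kernel, resolvent or adjoint equation. It also gives the explicit bound (5) for all times.

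The other two steps are known in substance, and we prove them in full. Lemma 2 is the classical weighted energy inequality. Lemma 3 is the Finsler form of a known volume bound (compare [S2, Theorem 4.24]), here obtained with no case distinction in $N$ or $K$. The idea of closing an energy estimate with an Osgood-type differential inequality is borrowed from Yudovich's uniqueness theory for the Euler equations [Y]. I do not know of an earlier use of it in the present form.

The proof of Theorem 1 is in Section 3. Section 4 is an independent complement.

## 2. Notation and standard facts

Integrals are over $M$ unless indicated. Fix $o\in M$ and put $r=d_F(o,\cdot)$. For covectors, write $\langle\xi,\eta\rangle_t=g^{ij}(V_t)\xi_i\eta_j$. Dualizing (1) gives

$$
F^*(\xi)^2/\kappa\le|\xi|_t^2\le F^*(\xi)^2/\kappa^* .
$$

The triangle inequality gives $F^*(dr)\le1$, so

$$
|dr|_t^2\le1/\kappa^*\quad\text{a.e.} \tag{2}
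$$

Let $H$ be the Sobolev space of all $f\in L^2$ with $F^*(df)\in L^2$. By completeness, $H=H_0^1(M)$ [O2, Lemma 11.4].

**Definition of $P_{s,t}$.** Let $f\in L^2$ and $T>s$. Lions's theorem [LM, Chapter 3, §4] gives a unique

$$
h\in W:=L^2(s,T;H)\cap H^1(s,T;H')\subset C([s,T];L^2)
$$

such that $h_s=f$ and $(\partial_th)(\phi)=-\int\langle dh,d\phi\rangle_t\,dm$ for a.e. $t$ and all $\phi\in H$. The operator $P_{s,t}f=h_t$ is linear and bounded on $L^2$.

By (4) below, $P_{s,t}$ preserves order. As usual, it therefore extends to measurable $g\ge0$ by

$$
P_{s,t}g=\lim_i P_{s,t}g_i,\qquad 0\le g_i\in L^2,\quad g_i\uparrow g .
$$

This extension is independent of the sequence, monotone and additive. It defines $P_{s,t}1$ and $P_{s,t}(f^2)$. For $g\in L^1$ it agrees with the continuous extension used in [X], since then $g_i\to g$ in $L^1$.

**Chain rule.** Let $J:L^2\to\mathbb R$ have a Lipschitz gradient $G:L^2\to L^2$ such that $\|G(g)\|_H\le A(1+\|g\|_H)$ for $g\in H$. Then $J(h_t)$ is absolutely continuous along a solution $h$, and

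$$
\frac d{dt}J(h_t)=(\partial_th)(G(h))=-\int\langle dh,d(G(h))\rangle_t\,dm . \tag{3}
$$

Indeed, the first equality, integrated in time, is clear for smooth $H$-valued curves, and these are dense in $W$. If $h^j\to h$ in $W$, then $G(h^j)$ is bounded in $L^2(s,T;H)$ and converges to $G(h)$ in $L^2(s,T;L^2)$. It thus converges weakly in $L^2(s,T;H)$, and the identity passes to the limit.

**Polar coordinates** [BCS, Chapters 6 and 8]. Let $I$ be the unit sphere of $F$ in $T_oM$, and let $\ell(\theta)$ be the cut distance in direction $\theta\in I$. Then $\inf\ell>0$. The map $(r,\theta)\mapsto\exp_o(r\theta)$ is a diffeomorphism from $\{0<r<\ell(\theta)\}$ onto an open set of full measure, on which $\nabla r=\partial_r$.

**Bochner's inequality** [OS, Theorem 3.3]. Write $\Delta q=\operatorname{div}_m\nabla q$. Wherever $q$ is smooth and $dq\neq0$,

$$
\Delta^{\nabla q}\big(\tfrac12F(\nabla q)^2\big)-d(\Delta q)(\nabla q)\ge \mathrm{Ric}_N(\nabla q),\qquad N\in[n,\infty].
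$$

## 3. The proof

**Lemma 2.** *Let $f\in L^2$, $k\in\mathbb R$ and $v_t=(P_{s,t}f-k)_+$. Let $w$ be a bounded locally Lipschitz function on $M$ with bounded differential. If $k\ge0$ or $w\in H$, then $\int v^2w^2dm$ is absolutely continuous in $t$, and*

$$
\frac d{dt}\int v^2w^2\,dm\le2\int v^2|dw|_t^2\,dm .
$$

*Proof.* Take $J(g)=\int(g-k)_+^2w^2dm$, whose gradient is $G(g)=2(g-k)_+w^2$. The hypotheses of (3) hold because $(g-k)_+\le|g|+\max\{-k,0\}$. For $h_t=P_{s,t}f$ we have $dv=\mathbf 1_{\{h>k\}}dh$. Hence the derivative equals

$$
-2\int\langle dv,d(vw^2)\rangle_t\,dm=2\int v^2|dw|_t^2\,dm-2\int|d(vw)|_t^2\,dm .\qquad\square
$$

Taking $w=1$ gives the maximum principle:

$$
f\le k\ \text{ and }\ k\ge0\quad\Longrightarrow\quad P_{s,t}f\le k. \tag{4}
$$

The case $k=0$ shows that $P_{s,t}$ preserves order.

**Lemma 3.** *Under the hypotheses of Theorem 1, $\int e^{-cr^2}dm<\infty$ for some $c>0$.*

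*Proof.* This is clear if $m(M)<\infty$, so assume $\mathrm{Ric}_N\ge K$. In polar coordinates write $dm=e^{\varphi(r,\theta)}dr\,d\theta$. Then $\Delta r=\operatorname{div}_m\partial_r=\partial_r\varphi$. Since $F(\nabla r)=1$, Bochner's inequality for $q=r$ gives

$$
\partial_r^2\varphi\le-K .
$$

Fix $0<a<\inf\ell$. Both $\varphi(a,\cdot)$ and $\partial_r\varphi(a,\cdot)$ are bounded on the compact set $I$. Integrating twice from $a$ gives $\varphi(r,\theta)\le Br^2$ for $a\le r<\ell(\theta)$, with $B>0$ independent of $\theta$. For $c=B+1$,

$$
\int e^{-cr^2}dm\le m(\{r\le a\})+\int_I\int_a^\infty e^{-r^2}dr\,d\theta<\infty.\qquad\square
$$

**Proposition 4.** *Suppose that $w=e^{-cr^2}$ is integrable, where $c>0$. Let $\nu$ be the probability measure proportional to $w\,m$, and put $C=8c/\kappa^*$. For $f\in L^2$ with $0\le f\le1$, set*

$$
E(t)=\int(1-P_{s,t}f)^2\,w\,d\nu .
$$

*Then*

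$$
E(t)\le E(s)^{\exp(-C(t-s))}\qquad\text{for all }t\ge s. \tag{5}
$$

*Proof.* By (2),

$$
2|dw|_t^2\le\frac{8c^2r^2}{\kappa^*}\,w^2=C\,w^2\log\frac1w . \tag{6}
$$

The right side is at most $Cw$, and $w^2\le w\le1$. So $w\in H$, and $dw$ is bounded.

We may assume $f\le\lambda$ for some $\lambda<1$: otherwise replace $f$ by $\lambda f$ and let $\lambda\uparrow1$ in (5). By (4), the function $v=1-P_{s,t}f$ then satisfies $0<v\le1$. Put $z=v^2w$. Thus $0<z\le w$ and $E=\int z\,d\nu>0$.

Apply Lemma 2 to $-f$ with $k=-1$. Then use, in order, (6), the bound $z\le w$, and Jensen's inequality for the concave function $z\log(1/z)$:

$$
\boxed{\;E'\le C\int z\log\frac1w\,d\nu\le C\int z\log\frac1z\,d\nu\le C\,E\log\frac1E\;} \tag{7}
$$

So $e^{Ct}\log E(t)$ is nonincreasing, which is (5). $\square$

**Proof of Theorem 1.** Write $P=P_{s,t}$.

(a) By Lemma 3, Proposition 4 applies to each $f_i$. Let $E_i$ be the corresponding energy. Dominated convergence gives $E_i(s)\to0$, so $E_i(t)\to0$ by (5). The functions $Pf_i$ increase and lie in $[0,1]$, and $w>0$. Hence their limit is $1$ almost everywhere.

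(b) If $k_2\ge0$, the upper bound is (4). If $k_2<0$, then $-f\ge|k_2|$, so $-Pf\ge|k_2|P1=|k_2|$. For the lower bound, apply the upper bound to $-f$.

(c) For $\lambda\in\mathbb Q$ we have $2\lambda f\le2|\lambda f|\le f^2+\lambda^2$. Applying $P$ and using (a) gives

$$
2\lambda Pf-\lambda^2\le P(f^2)\quad\text{a.e.}
$$

The supremum of the left side over $\lambda\in\mathbb Q$ is $(Pf)^2$. $\square$

**Remarks.**

1. The adjoint semigroup solves the same equation with $(V_t)$ reversed in time. So Theorem 1 holds for it too.
2. For $t>s$, the local Hölder estimate for bounded weak solutions [SC] gives the $P_{s,t}f_i$ locally equicontinuous representatives. For these, the convergence in (a) holds at every point, locally uniformly.

## 4. Complement: the full volume test

On the way to Theorem 1, Xia proves a volume test that allows slightly faster growth than $e^{cr^2}$ [X, Proposition 3.3]. Theorem 1 does not need it, but it too has a short proof without iteration. The argument below is a parabolic version of the logarithmic estimate and radial averaging of [DHLZ].

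**Proposition 5.** *Let $(M,F,m)$ be complete and satisfy (1), and put $B_R=\{r<R\}$. If*

$$
\int_1^\infty\frac{R\,dR}{\log(e+m(B_R))}=\infty,
$$

*then $P_{s,t}1=1$ for all $0\le s<t$.*

*Proof.* Take $f\in C_c^\infty(M)$ with $0\le f\le1$, and put $\mu=\int f\,dm$. Let $h_\tau\ge0$, for $0\le\tau\le t-s$, solve the equation for the family $V_{t-\tau}$ with $h_0=f$. Inner products below refer to this family, and double integrals are with respect to $dm\,d\tau$.

The $L^2$ pairing of a forward and a backward solution is constant in time. Hence $\int gh_\tau\,dm=\int fP_{t-\tau,t}g\,dm$ for $g\in L^2$. Letting $0\le g\uparrow1$ and using (4), we get

$$
\int h_\tau\,dm\le\mu,\qquad b:=\mu-\int h_{t-s}\,dm=\int f\,(1-P_{s,t}1)\,dm\ge0 .
$$

It suffices to show that $b=0$.

For $\varepsilon>0$, apply (3) to $J(g)=\int\Phi(g)\,dm$, where $\Phi(0)=0$ and $\Phi'(y)=\log(1+y_+/\varepsilon)$. Since $\Phi\ge0$,

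$$
\iint\frac{|dh|^2}{h+\varepsilon}\le\int\Phi(f)\,dm\le\mu\log(1+1/\varepsilon).
$$

Let $\eta_j=\min\{1,(2-2^{-j}r)_+\}$ and $A_j=\{2^j<r<2^{j+1}\}$. Choose $j_0\ge0$ such that $\eta_j=1$ on the support of $f$ for $j\ge j_0$. For such $j$,

$$
b\le\int\eta_j(f-h_{t-s})\,dm=\iint\langle dh,d\eta_j\rangle .
$$

The Cauchy–Schwarz inequality and (2) now give

$$
\kappa^*4^j\,b^2\le\mu\log(1+1/\varepsilon)\iint\mathbf 1_{A_j}(h+\varepsilon).
$$

Put $L_j=\log(e+m(B_{2^{j+1}}))$ and take $\varepsilon=2^{-j}e^{-L_j}$. Then $\varepsilon\,m(A_j)\le2^{-j}$ and $\log(1+1/\varepsilon)\le j+1+L_j$. The sets $A_j$ are disjoint, so

$$
\kappa^*b^2\sum_{j\ge j_0}\frac{4^j}{j+1+L_j}\le\mu\,(t-s)(\mu+2).
$$

Splitting the integral in the hypothesis into dyadic intervals shows that $\sum_j4^j/L_j=\infty$. The $j$-th term of the displayed series is at least $\frac12\min\{1,4^j/L_j\}$, so that series diverges too. Hence $b=0$. $\square$
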